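\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\def\cX{\mathcal{X}}
\def\cO{\mathcal{O}}
\def\bX{\bar{X}}
\def\bF{\bar{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\D{\Delta}
\def\n{{(n)}}
\def\hP{\hat{P}}
\def\s{\sigma}
\def\ra{\rightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{The theorem of Kim and Tamagawa by Weierstrass preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Tamagawa showed that two points of an $l$-adic curve with the same
smooth reduction are joined by a Galois-invariant path, at every solvable
level of the prime-to-$l$ fundamental group. We prove this in a page from the
Weierstrass preparation theorem, the binomial series, and Kummer theory for
fields. A separate elementary argument removes the solvability condition.
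\end{abstract}

Fix a prime $l$ and a finite extension $F$ of $\Q_l$, with valuation ring $R$
and absolute Galois group $G_l=\Gal(\bF/F)$. Consider a curve $\cX$ over $R$
whose generic fiber $X$ is smooth, and put $\bX=X\otimes\bF$. A point
$x\in\cX(R)$ and the resulting point of $X(F)$ will be given the same name,
while $x_s$ will stand for its reduction.

Choose a base-point $b\in\cX(R)$, and let $\D$ be the maximal prime-to-$l$
quotient of $\pi_1(\bX,b)$. Write $\D=\D^{(1)}\supset\D^{(2)}\supset\cdots$ for
its closed derived series and $\D_\n$ for the quotient by $\D^\n$. A
{\em path of level $n$} from $b$ to $x\in X(F)$ is a family of bijections of
geometric fibers
$$p_V:V_b\simeq V_x,$$
natural in $V$, as $V$ runs over the finite \'etale covers of $\bX$ whose
monodromy factors through $\D_\n$. For $x$ in the component of $b$, these paths
form a $\D_\n$-torsor $\hP_\n(x)$ with an action of $G_l$. Its class in
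$H^1(G_l,\D_\n)$ vanishes exactly when some path $p$ is invariant, which means
that
\begin{equation}\label{inv}
p_{{}^\s V}({}^\s v)={}^\s(p_V(v))
\qquad\text{for all $V$, $v\in V_b$ and $\s\in G_l$.}
\end{equation}
Here the left superscript denotes base change along $\s$. Our aim is a simple
proof of the following result of Kim and Tamagawa (\cite{KT}, theorem 0.1 and
corollary 0.2).

\begin{thm}\label{main}
If $\cX$ is smooth over $R$ at $b_s$, then
$$[\hP_\n(x)]=0\in H^1(G_l,\D_\n)$$
for every $n$ and every $x\in\cX(R)$ with $x_s=b_s$.
\end{thm}

\begin{cor}\label{fin}
With no hypothesis on the special fiber, the classes $[\hP_\n(x)]$ of integral
points $x$ form a finite subset of $H^1(G_l,\D_\n)$.
\end{cor}

These statements supply the local conditions at primes $l\neq p$ in the theory
of $p$-adic Selmer varieties. The proof in \cite{KT} constructs, by induction on
$n$, a cofinal tower of covers with compatible integral models and integral
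points. Each step uses the N\'eron model of a generalized Jacobian.

The shortest earlier proof known to us is that of Betts (\cite{betts2},
section 2; see also \cite{betts1}), which treats all of $\D$ and varieties of
any dimension. He places the two points in an analytic disc and quotes
Berkovich's theorem that the tame Galois covers of a disc are trivial
(\cite{berk}, theorem 6.3.2). The difficulty is thus carried by that theorem
and by the theory of fundamental groups of analytic spaces. An algebraic
counterpart of Berkovich's theorem belongs to the local acyclicity of smooth
morphisms (\cite{SGA4}, expos\'e XV), and rests on Abhyankar's lemma and
purity of the branch locus. For unipotent fundamental groups, Betts and Dogra
\cite{BD} obtain much finer information from semistable reduction.

We take from Betts the idea of finding the path inside a disc. Our observation
is that the theorem needs none of the results just mentioned. The disc can be
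the spectrum of one explicit principal ideal domain, on which $G_l$ acts
through the coefficients. Since the groups in the theorem are solvable, only
cyclic covers have to be excluded, and the familiar Kummer calculation for a
disc does this by factoring a single power series. No models of covers and no
analytic spaces appear.

Section 1 contains the entire proof of the theorem, and section 2 deduces the
corollary. In section 3, on which the other two do not depend, we pass from
$\D_\n$ to $\D$.

\section{Proof of theorem}

Put
$$A=R[[t]]\otimes_R\bF=\bigcup_{R'}R'[[t]][1/l],\qquad D=\Spec(A),$$
where $R'$ runs over the valuation rings of the finite extensions of $F$ in
$\bF$. Let $K$ be the fraction field of $A$. Evaluation at any $\alpha\in\bF$
with $|\alpha|<1$ is an $\bF$-point of $D$.

The Weierstrass preparation theorem (\cite{lang}, chapter IV, theorem 9.2) says
that a series in $R'[[t]]$ with non-zero reduction is a unit times a monic
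polynomial whose lower coefficients lie in the maximal ideal. After factoring
these polynomials, we see that every $f\in K^\times$ has the form
\begin{equation}\label{W}
f=c\,u\prod_i(t-\alpha_i)^{e_i},
\qquad c\in\bF^\times,\quad u\in1+tR'[[t]],\quad e_i\in\Z,
\end{equation}
for some $R'$ and finitely many distinct $\alpha_i$ with $|\alpha_i|<1$. Also,
each element of $A$ is a unit times a polynomial, so each ideal is generated
by its intersection with $\bF[t]$. Hence $A$ is a principal ideal domain, the
$t-\alpha_i$ are primes, and $e_i$ is the valuation of $f$ at $t-\alpha_i$.

\begin{lem}\label{disc}
A connected finite \'etale Galois cover of $D$ whose group is solvable of order
prime to $l$ is trivial.
\end{lem}
{\em Proof.} A non-trivial solvable group has a non-trivial cyclic quotient, so
it is enough to consider a cyclic cover $\Spec(B)\ra D$ of degree $m$ prime to
$l$. Then $B$ is a Dedekind domain, and by Kummer theory its fraction field is
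$K(z)$ with $z^m=f\in K^\times$. Factor $f$ as in (\ref{W}). Since $B$ is
unramified over $A$, the valuation of $z$ at a prime above $t-\alpha_i$ is
$e_i/m$. So $m$ divides every $e_i$. The constant $c$ has an $m$-th root in
$\bF$, and $u$ has the $m$-th root
$$\sum_{j\geq0}\binom{1/m}{j}(u-1)^j\in R'[[t]],$$
the binomial coefficients being in $\Z_l$ because $1/m$ is. Therefore $f$ is an
$m$-th power in $K$. It follows that $z\in K$ and $m=1$. $\Box$

\medskip

Now let $b$ and $x$ be as in the theorem. By smoothness, a neighborhood of
$b_s$ has an \'etale map to $\Spec(R[t])$, which we may translate so that
$t(b)=0$. This identifies the completed local ring $\hat{\cO}_{\cX,b_s}$ with
$R[[t]]$. As $x_s=b_s$ and $R$ is complete, $x$ factors through
$\Spec(R[[t]])$, say by $t\mapsto a$ with $a\in R$ and $|a|<1$. Extending
scalars to $\bF$, we obtain a morphism
$$\phi:D\ra\bX,\qquad\phi(0)=b,\quad\phi(a)=x,$$
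where $D$, $\phi$, $0$ and $a$ are all defined over $F$.

Let $V\ra\bX$ be a cover whose monodromy factors through $\D_\n$. The monodromy
group of $\phi^*V$ is a subgroup of that of $V$, and so is solvable of order
prime to $l$. By the lemma it is trivial, that is, $\phi^*V$ is a disjoint
union of copies of $D$. Thus each point of $V_b$ is $s(0)$ for a unique lift
$s:D\ra V$ of $\phi$, and each point of $V_x$ is $s(a)$ for a unique lift.
The rule
$$p_V(s(0))=s(a)$$
therefore defines a bijection $V_b\simeq V_x$. It is natural in $V$, because a
map of covers carries lifts to lifts.

For $\s\in G_l$, the conjugate ${}^\s s:D\ra{}^\s V$ is again a lift of $\phi$.
It takes the values ${}^\s(s(0))$ at $0$ and ${}^\s(s(a))$ at $a$. This is
(\ref{inv}), so $p$ is an invariant element of $\hP_\n(x)$ and the theorem is
proved. $\Box$

\section{Proof of corollary}

As in \cite{betts2}, we show that the class is locally constant on $X(F)$.
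This avoids the resolution of singularities used in \cite{KT}.

Let $y\in X(F)$, and choose an affine neighborhood of $y$ and a local parameter
$w$ at $y$. By the $l$-adic implicit function theorem, the affine coordinates
are convergent power series in $w$, and these series parametrize a neighborhood
of $y$ in $X(F)$. After the substitution $w=l^Nt$ with $N$ large, they have
bounded coefficients. They then define an $F$-morphism
$$\Spec(R[[t]][1/l])\ra X$$
which sends $0$ to $y$ and sends $\{a\in R:|a|<1\}$ onto a neighborhood of $y$.

Such a morphism is all that the last two paragraphs of section 1 require. So
every $x$ in this neighborhood is joined to $y$ by an invariant path of level
$n$, and composing with it gives a $G_l$-equivariant isomorphism of torsors
$\hP_\n(y)\simeq\hP_\n(x)$.

Finally, cover $\cX$ by finitely many affine opens. Every $R$-point lies in one
of them, and the $R$-points of each form a closed subset of some $R^d$. Hence
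the integral points form a compact subset of $X(F)$, on which a locally
constant map takes finitely many values. $\Box$

\section{Comment}

Kim and Tamagawa remark in \cite{KT} that log fundamental groups allow one to
replace $\D_\n$ by $\D$, and Betts obtains this from Berkovich's theorem. It too
has an elementary proof. Solvability entered above only through lemma
\ref{disc}, so the following lemma gives theorem \ref{main} and corollary
\ref{fin} for the whole of $\D$, with no other change.

\begin{lem}\label{all}
A connected finite \'etale Galois cover of $D$ whose group $G$ has order prime
to $l$ is trivial.
\end{lem}

The role of the binomial series is now played by a general Taylor series. We
bound its coefficients by first bounding derivatives in the Gauss norm. This is
Dwork's transfer principle; see \cite{DR} for the use of differential equations
to study the convergence of algebraic functions. That estimates like
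(\ref{est}) below survive tame extensions is also known (compare \cite{KX},
section 1.4). We prove what we need by averaging.

\medskip

{\em Proof.} After enlarging $F$, we may descend the cover, its $G$-action, and
a point above $0$ to the ring $A_0=R[[t]][1/l]$ of series with bounded
coefficients. We get a domain $B$, finite \'etale and Galois over $A_0$ with
group $G$, and a homomorphism $v:B\ra F$ extending evaluation at $0$. The
derivation $\partial=d/dt$ extends uniquely to $B$, and hence commutes with
$G$. Put $\partial_j=\partial^j/j!$. By the Leibniz rule,
$$T:B\ra F[[t]],\qquad T(f)=\sum_{j\geq0}v(\partial_jf)\,t^j$$
is a homomorphism of $A_0$-algebras. It suffices to show that each $T(f)$ has
bounded coefficients, for then $T$ is a section of our connected cover.

Let $E$ be the completion of the fraction field of $A_0$ for the discrete
absolute value $|\sum a_it^i|=\max|a_i|$. Embed $B$ over $A_0$ in an algebraic
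closure of $E$, and let $L$ be the field it generates over $E$. Then $L/E$ is
Galois, and its group is a subgroup of $G$ acting by isometries. We claim that
$\partial$ extends to $L$ and that
\begin{equation}\label{est}
|\partial_jf|\leq|f|\qquad\text{for all $f\in L$ and $j\geq0$.}
\end{equation}

On $A_0$ the inequality holds because $\partial_jt^i=\binom{i}{j}t^{i-j}$. It
passes to a quotient $h=f_1/f_2$ by induction on $j$, since
$$f_2\,\partial_jh=\partial_jf_1-\sum_{i<j}\partial_ih\;\partial_{j-i}f_2.$$
By continuity, $\partial$ and the inequality extend to $E$. Next, $\partial$
extends uniquely to the finite separable extension $L$, and by uniqueness it
agrees there with the derivation of $B$. Writing elements in a basis over the
complete field $E$ shows that each $\partial_j$ is a bounded operator on $L$.

Let $j\geq1$, and suppose (\ref{est}) holds on $L$ for all smaller indices.
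Since the absolute value is discrete, the ratio $|\partial_jf|/|f|$ attains its
maximum $C$ at some $f\neq0$. Suppose $C>1$. Form the subgroup and the average
$$H=\{g\in\Gal(L/E):|gf-f|<|f|\},\qquad z=\frac{1}{\#H}\sum_{g\in H}gf.$$
As $\#H$ is prime to $l$, we have $|z-f|<|f|$. Hence $|z|=|f|$ and
$|\partial_j(z-f)|<C|f|$, so that $|\partial_jz|=C|z|$. Moreover $H$ fixes $z$,
while $|gz-z|=|gf-f|=|z|$ for $g\notin H$. The minimal polynomial
$Q(Z)=\sum_{i=0}^dq_iZ^i$ of $z$ over $E$ therefore satisfies
$$|Q'(z)|=|z|^{d-1},\qquad|q_i|\leq|z|^{d-i}.$$
Applying $\partial_j$ to $Q(z)=0$ gives
$$\sum_i\ \sum_{j_0+\cdots+j_i=j}
(\partial_{j_0}q_i)(\partial_{j_1}z)\cdots(\partial_{j_i}z)=0.$$
The terms in which one of $j_1,\dots,j_i$ equals $j$ add up to
$Q'(z)\,\partial_jz$. Every other term has absolute value at most $|z|^d$, by
the estimate on $E$ and the induction hypothesis. So $|\partial_jz|\leq|z|$,
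contrary to $C>1$. This proves (\ref{est}).

To finish, let $h\in B$ and $M=\max_{g\in G}|gh|$. In the monic polynomial
$\prod_{g\in G}(Z-gh)\in A_0[Z]$, the coefficient of $Z^{\#G-i}$ has absolute
value at most $M^i$. This remains true on setting $t=0$, and $v(h)$ is a root
of the resulting polynomial. Hence $|v(h)|\leq M$. Taking $h=\partial_jf$ with
$f\in B$, we find
$$|v(\partial_jf)|\leq\max_{g\in G}|\partial_j(gf)|\leq\max_{g\in G}|gf|,$$
a bound independent of $j$. $\Box$

\end{document}
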